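# Short sum-of-squares certificates for Balanced-Separator and Max-Cut

Claude

*Autonomous unpublished manuscript*

**Abstract**

O'Donnell and Zhou proved two theorems about low-degree "Sum of Squares" (SOS) proofs. Degree 4 certifies the bound $\Omega(\frac{\log\log n}{\log n})$ for the Balanced-Separator instances of Devanur, Khot, Saket, and Vishnoi. Constant degree certifies the value of the Khot–Vishnoi Max-Cut instances to within a factor $.952$.

We give short, self-contained proofs of both. The first needs only two applications of Cauchy–Schwarz and one of AM–GM, with no induction. The second uses the same fourth-moment bound and the Taylor series of the cosine. Both certificates bound the objective directly, which is stronger than refuting a guessed value.

## 1 Introduction

An instance of a cut problem has a graph, and a solution is a $\pm1$ labeling of its vertices. In Balanced-Separator each label must be used on at least a third of the vertices, and as few edges as possible should be cut. In Max-Cut there is no balance condition, and as many edges as possible should be cut. A good labeling is its own certificate. This paper is about the harder task of certifying that no good labeling exists.

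**Positivstellensatz proofs.** Give each vertex $v$ an indeterminate $f(v)$ subject to $f(v)^2=1$. The fraction of edges cut is a quadratic polynomial $\mathrm{cut}(f)$. One can certify $\mathrm{cut}(f)\ge\beta$ by writing $\mathrm{cut}(f)-\beta$ as a sum of squares plus suitable multiples of the constraints. The cost of the certificate is its degree.

**The power of SOS.** The classical hard instances for semidefinite relaxations are analyzed with theorems about Boolean functions. O'Donnell and Zhou [16] showed that two such theorems, KKL and the $\frac2\pi$ Theorem, have constant-degree SOS proofs. They deduced that SOS does well on the corresponding instances. Our aim is to reach their conclusions with much less machinery.

### 1.1 History

**Proof complexity and optimization.** The proof system is due to Grigoriev and Vorobjov [8], and the associated semidefinite programs to Lasserre [14] and Parrilo [17]. Laurent's survey [15] covers the background.

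**The instances.** Devanur, Khot, Saket, and Vishnoi (DKSV) [5] constructed $n$-vertex Balanced-Separator instances with optimum $\Omega(\frac{\log\log n}{\log n})$, on which the SDP with triangle inequalities has value $O(\frac1{\log n})$. Their lower bound comes from the KKL Theorem [9]. Khot and Vishnoi (KV) [13] constructed Max-Cut instances on which that SDP is off by the factor $.878$. They did so by applying the reduction of Khot, Kindler, Mossel, and O'Donnell (KKMO) [12] to a Unique-Games instance.

**Prior SOS upper bounds.** Barak et al. [2] gave a degree-4 proof of Bonami's inequality [3], by induction on a two-function generalization, and applied it to the KV Unique-Games instance. The closest work to ours is [16], which builds on [2]; see also the lecture notes [1]. Kauers et al. [11] extended the inductive method to all even norms.

De, Mossel, and Neeman [4] improved the factor $.952$ to $1-\epsilon$ through an SOS proof of Majority Is Stablest. Their argument uses approximation theory and a matrix Positivstellensatz. We do not reprove that stronger result.

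### 1.2 Our contributions: an outline of this work

We prove the two main theorems of [16].

**Balanced-Separator.** The proof occupies Sections 4–6.

**Theorem.** *On the $n$-vertex DKSV instances, degree-4 SOS certifies that every balanced cut has value $\Omega(\frac{\log\log n}{\log n})$.*

**Max-Cut.** The proof occupies Sections 7 and 8, and reuses Section 4.

**Theorem.** *There is an absolute constant $C$ such that degree-$C$ SOS certifies the optimum of all large KV Max-Cut instances to within a factor $.931$, for every parameter $\rho\in(-1,0)$. At $\rho_0\approx-.689$ the factor is $.952$.*

**A guide to the SOS proofs.** The broad plan is that of [16]: a fourth-moment bound gives KKL, and a polynomial above $|t|$ gives the $\frac2\pi$ Theorem. Four changes shorten it.

1. *Bonami's inequality.* We expand $h^2$ in the Fourier basis and apply Cauchy–Schwarz twice. This kind of expansion goes back to Bonami, and we claim no novelty for it as an ordinary proof. The point is that no square roots appear, so it is already an SOS proof. The induction and the two-function statement are not needed.

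2. *KKL.* We state the error term using *low-degree* influences, a notion familiar from [12]. Parseval bounds their sum without any hypothesis on the cut, so on a symmetric function the error is a small number. In [16] the error is quadratic in the total influence, and is controlled by assuming the cut is small and deriving a contradiction. That step disappears, as do the noise operator and the separate small-set expansion theorem.

3. *The $\frac2\pi$ Theorem.* We write down the polynomial above $|t|$ explicitly, where [16] builds it from the sign approximator of [6]. Limiting frequencies and then Taylor expanding is an idea from work on bounded independence [7, 10]. We then compare Rademacher and Gaussian moments coefficient by coefficient, as in the classical proof of Khintchine's inequality. This replaces both a hybrid argument and hypercontractivity for high norms.

4. *The KV instances.* The error term left by the $\frac2\pi$ Theorem is exactly the fourth moment of one function on a hypercube. We bound it by separating low and high degrees, in the spirit of [2]. No labeling is decoded, and no theorem about Unique-Games is invoked.

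## 2 The SOS proof system

**Definition 2.1.** Let $\mathcal A$ be a finite set of polynomial axioms $q_i\ge0$ and $r_j=0$. We write $\mathcal A\vdash_d p\ge0$ if
$$p=s_0+\sum_i s_iq_i+\sum_j t_jr_j,$$
where the $s_i$ are sums of squares (SOS), the $t_j$ are polynomials, and every summand has degree at most $d$. We write $p\le p'$ for $p'-p\ge0$. A *refutation* is a proof of $-1\ge0$.

Three rules follow at once from the definition, and we use them freely.

- Proofs may be added with nonnegative weights, so inequalities may be chained without raising the degree.
- A proof may be multiplied by an SOS polynomial $s$, which raises the degree by $\deg s$.
- Affine forms may be substituted for the indeterminates, and an axiom of degree $e$ may be replaced by a degree-$e$ proof of it. Neither raises the degree.

In [16], the value of the degree-$d$ relaxation of a minimization problem is the supremum of those $\beta$ for which $\mathcal A\cup\{\mathrm{cut}(f)\le\beta\}$ has a degree-$d$ refutation. A proof $\mathcal A\vdash_d\mathrm{cut}(f)\ge\beta'$ gives such a refutation for every $\beta<\beta'$: add the new axiom and rescale. Maximization is symmetric. We always give proofs of this direct kind, so our bounds also hold for the Lasserre moment SDP of the same degree.

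## 3 Some SOS preliminaries

**Fact 3.1.** *(Cauchy–Schwarz.)*
$$\Big(\sum_i a_i^2\Big)\Big(\sum_i b_i^2\Big)-\Big(\sum_i a_ib_i\Big)^2=\sum_{i<j}(a_ib_j-a_jb_i)^2.$$
*In particular, $M\sum_{i=1}^M a_i^2-(\sum_{i=1}^M a_i)^2$ is SOS.*

**Fact 3.2.** *(AM–GM, as in [16].)* $\;3a^4+b^4-4a^3b=(a^2-b^2)^2+2a^2(a-b)^2$.

**Fact 3.3.** *If $p$ has degree at most $d$ and vanishes on all $\pm1$ assignments, then $\{f(v)^2=1:\forall v\}\vdash_d\pm p\ge0$.*

*Proof.* Repeatedly replace $f(v)^2$ by $1$. This subtracts multiples of the axioms of degree at most $d$. What remains is multilinear and vanishes on all $\pm1$ assignments, so it is zero. □

The next fact is classical (see [15]) and is needed only for Max-Cut.

**Fact 3.4.** *A univariate polynomial that is nonnegative on $\mathbb R$ is SOS. One that has odd degree $m$ and is nonnegative on $[0,1]$ equals $t\,s_1(t)+(1-t)s_2(t)$ for SOS polynomials $s_1,s_2$ of degree at most $m-1$ (Markov–Lukács).*

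A *function* $f$ on $\{-1,1\}^n$ will have as its values affine forms in the indeterminates. Its Fourier expansion is $f=\sum_S\widehat f(S)\chi_S$, with $\chi_S(x)=\prod_{i\in S}x_i$. The coefficients are again affine forms, and Parseval's formula is a polynomial identity. We write $f^{\le k}$ for the part of the expansion with $|S|\le k$, and
$$\mathrm D_if(x)=\tfrac12\big(f(x^{i\mapsto1})-f(x^{i\mapsto-1})\big),\qquad \mathbf{Inf}_i[f]=\mathbf E[(\mathrm D_if)^2]=\sum_{S\ni i}\widehat f(S)^2,$$
$$\mathbf I[f]=\sum_i\mathbf{Inf}_i[f],\qquad \mathbf{Var}[f]=\sum_{S\ne\emptyset}\widehat f(S)^2,\qquad \mathbf{Stab}_\rho[f]=\sum_S\rho^{|S|}\widehat f(S)^2 .$$

## 4 An SOS proof of hypercontractivity

The following holds with $9^k$ in place of $16^k$ [2], but any exponential bound serves our purposes.

**Theorem 4.1.** *(SOS proof of Bonami's inequality.) If $\widehat h(S)=0$ for all $|S|>k$, then*
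$$\vdash_4\quad \mathbf E[h^4]\le16^k\,\mathbf E[h^2]^2 .$$

*Proof.* For disjoint $A,B\subseteq[n]$, let
$$c(A,B)=\sum_C\widehat h(A\cup C)\,\widehat h(B\cup C),$$
where $C$ ranges over the sets disjoint from $A\cup B$. Sort the terms $\widehat h(S)\widehat h(T)\chi_S\chi_T$ of $h^2$ according to $A=S\setminus T$ and $B=T\setminus S$. This shows that the coefficient of $\chi_U$ in $h^2$ is $\sum_{A\sqcup B=U}c(A,B)$. The sum has $2^{|U|}$ terms and vanishes unless $|U|\le2k$. By Parseval and Fact 3.1,
$$\vdash_4\quad\mathbf E[h^4]=\sum_{|U|\le 2k}\Big(\sum_{A\sqcup B=U}c(A,B)\Big)^2\le4^k\sum_{A\cap B=\emptyset}c(A,B)^2 .$$

Put $w(A)=\sum_{S\supseteq A}\widehat h(S)^2$. By Fact 3.1 again,
$$\vdash_4\quad c(A,B)^2\le\Big(\sum_C\widehat h(A\cup C)^2\Big)\Big(\sum_C\widehat h(B\cup C)^2\Big)\le w(A)w(B).$$
Hence
$$\vdash_4\quad\sum_{A\cap B=\emptyset}c(A,B)^2\le\Big(\sum_Aw(A)\Big)^2=\Big(\sum_S2^{|S|}\widehat h(S)^2\Big)^2\le4^k\,\mathbf E[h^2]^2 .$$
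Apart from the two uses of Fact 3.1, each inequality only adds nonnegative multiples of the squares $(\widehat h(S)\widehat h(T))^2$. □

## 5 An SOS proof of KKL

**Theorem 5.1.** *(SOS proof of the KKL Theorem, with low-degree influences.) Let $k\ge1$ be an integer and let $J_i=\mathbf{Inf}_i[f^{\le k}]$. Then*
$$\{f(x)^2=1:\forall x\}\quad\vdash_4\quad\mathbf{Var}[f]\le\tfrac2k\,\mathbf I[f]+k^3\,16^k\sum_iJ_i^2 .$$

*Proof.* Fix $i$, and put $g=\mathrm D_if$ and $h=\mathrm D_i(f^{\le k})$. By Parseval, $\mathbf E[gh]=\mathbf E[h^2]=J_i$. On $\pm1$ assignments $g$ takes values in $\{-1,0,1\}$, so Fact 3.3 lets us replace $g^3h$ by $gh$ and $g^4$ by $g^2$.

Apply Fact 3.2 with $a=g(x)$ and $b=k\,h(x)$, average over $x$, and use Theorem 4.1. In degree 4 this gives
$$4k\,J_i=4k\,\mathbf E[g^3h]\le3\,\mathbf E[g^4]+k^4\,\mathbf E[h^4]\le3\,\mathbf{Inf}_i[f]+k^4\,16^kJ_i^2 .$$
Dividing by $4k$, summing over $i$, and weakening the constants yields
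$$\sum_iJ_i\le\tfrac1k\mathbf I[f]+k^3\,16^k\sum_iJ_i^2 .$$
Finally, $\vdash_2\mathbf{Var}[f]\le\sum_iJ_i+\frac1k\mathbf I[f]$, because each $\widehat f(S)^2$ with $S\neq\emptyset$ has coefficient at least $1$ on the right. □

**Remark 5.2.** The familiar form of KKL follows in the same degree. The axioms $\mathbf{Inf}_i[f]\le\tau$ give $J_i\le\tau$, and so $\sum_iJ_i^2\le\tau\,\mathbf I[f]$. For small $\tau>0$, the choice $k=\lfloor\frac15\log_2\frac1\tau\rfloor$ then gives $\mathbf I[f]\ge\Omega(\log\frac1\tau)\mathbf{Var}[f]$.

## 6 The DKSV Balanced-Separator instances

**The instances.** Let $N$ be a large prime. Let $\sigma$ act on the cube $\{-1,1\}^N\times\{-1,1\}^N$ by rotating both halves one step. The vertex set $V$ consists of the size-$N$ orbits whose distinct points have inner products at most $8\sqrt{N\log N}$ in absolute value. Let $L$ be the set of points in all other orbits. Every cube edge with no endpoint in $L$ contributes one edge to the multigraph $(V,E)$, joining the orbits of its endpoints.

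The construction in [5] guarantees that $L$ has density $\lambda=O(1/N^2)$. In particular $n=|V|=\Theta(4^N/N)$, so $N=\Theta(\log n)$. The objective and axioms are
$$\mathrm{cut}(f)=\operatorname*{avg}_{(\mathcal O,\mathcal O')\in E}\Big(\tfrac{f(\mathcal O)-f(\mathcal O')}2\Big)^2,\qquad\mathcal A=\{f(\mathcal O)^2=1:\forall\mathcal O\in V\}\cup\{\mu^2\le\tfrac19\},$$
where $\mu=\operatorname{avg}_{\mathcal O\in V}f(\mathcal O)$.

**Theorem 6.1.** $\;\mathcal A\ \vdash_4\ \mathrm{cut}(f)\ge\big(\tfrac2{45}-o(1)\big)\frac{\log_2N}N=\Omega\big(\frac{\log\log n}{\log n}\big)$.

*Proof.* Define $F$ on the cube by $F(x)=f(\mathcal O)$ for $x\in\mathcal O\in V$, and $F(x)=1$ for $x\in L$. We apply Theorem 5.1 to $F$ with $k=\lfloor\frac15\log_2N\rfloor$ and estimate its three terms.

*The error term.* In degree 2,
$$\sum_iJ_i=\sum_{|S|\le k}|S|\,\widehat F(S)^2\le k\,\mathbf E[F^2]=k .$$
Since $F$ is $\sigma$-invariant, the $N$ coordinates in each half all have the same polynomial $J_i$. Every $J_i$ is SOS, so $J_i\le k/N$ in degree 2. Multiplying by $J_i$ and summing gives $\sum_iJ_i^2\le k^2/N$ in degree 4. The error term is therefore at most $k^516^k/N\le k^5N^{-1/5}$.

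*The variance.* We have $\mathbf E[F]=\lambda+(1-\lambda)\mu$. Thus, in degree 2,
$$\mathbf{Var}[F]=1-\mathbf E[F]^2=1-\lambda-\mu^2+\lambda\mu^2+\lambda(1-\lambda)(1-\mu)^2\ge\tfrac89-\lambda .$$

*The total influence.* $\mathbf I[F]$ is $2N$ times the average of $\big(\frac{F(x)-F(y)}2\big)^2$ over cube edges $(x,y)$. The edges that avoid $L$ have average $\mathrm{cut}(f)$. The others form at most a $2\lambda$ fraction, and each contributes $1-\big(\frac{F(x)+F(y)}2\big)^2\le1$. So $\mathbf I[F]\le2N(\mathrm{cut}(f)+2\lambda)$ in degree 2.

Substituting the three estimates into Theorem 5.1 gives
$$\mathcal A\quad\vdash_4\quad\mathrm{cut}(f)\ge\frac k{4N}\Big(\frac89-\lambda-k^5N^{-1/5}\Big)-2\lambda=\Big(\frac29-o(1)\Big)\frac kN.\qquad\square$$

This proves the first main theorem.

## 7 An SOS proof of the $\frac2\pi$ Theorem

Throughout this section $\boldsymbol G$ is a standard Gaussian, and $\kappa_j=\mathbf E[\boldsymbol G^{2j}]=\frac{(2j)!}{2^jj!}$. We fix an integer $R\ge2$ and set $m=2R^2-1$, which is odd.

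### 7.1 A polynomial above the absolute value

**Lemma 7.1.** *There is a polynomial $P(t)=\sum_{j=0}^mp_jt^{2j}$ with $p_m\neq0$ such that:*

1. *$P(t)\ge|t|$ for all real $t$;*
2. *$\mathbf E[P(\sqrt s\,\boldsymbol G)]\le\frac s2+\frac1\pi+\frac2R$ for all $s\in[0,1]$;*
3. *$|p_j|\le R^{2j}/(2j)!$ for all $j\ge1$.*

*Proof.* Let $T(y)=\sum_{j=1}^m(-1)^{j-1}y^{2j}/(2j)!$. Because $m$ is odd, the alternating Taylor bounds for the cosine give
$$0\le T(y)-(1-\cos y)\le\frac{y^{2m+2}}{(2m+2)!}\qquad\text{for all real }y.$$
In the identity $|t|=\frac2\pi\int_0^\infty\frac{1-\cos\xi t}{\xi^2}\,d\xi$, the range $\xi>R$ contributes between $0$ and $\frac4{\pi R}$. So we define
$$P(t)=\frac4{\pi R}+\frac2\pi\int_0^R\frac{T(\xi t)}{\xi^2}\,d\xi .$$
For $j\ge1$ we have $|p_j|=\frac2\pi\cdot\frac{R^{2j-1}}{(2j-1)(2j)!}$, which gives (3). Comparing the two integrals,
$$0\le P(t)-|t|\le\frac2{\pi R}\Big(2+\frac{(Rt)^{2m+2}}{(2m+2)!}\Big),$$
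which gives (1). At $t=\sqrt s\,\boldsymbol G$, the last fraction has expectation at most
$$\frac{(R^2/2)^{m+1}}{(m+1)!}\le\Big(\frac{eR^2}{2(m+1)}\Big)^{m+1}=\Big(\frac e4\Big)^{m+1}\le1 .$$
Since $\mathbf E|\sqrt s\,\boldsymbol G|=\sqrt{2s/\pi}\le\frac s2+\frac1\pi$ and $\frac6\pi\le2$, we obtain (2). □

### 7.2 Moments of a linear form, and the theorem

For indeterminates $a_1,\dots,a_n$, write
$$\ell(x)=\sum_ia_ix_i,\qquad W=\sum_ia_i^2,\qquad\Delta=\sum_ia_i^4,$$
where $x$ ranges over $\{-1,1\}^n$.

**Lemma 7.2.** *For every $j\ge0$,*
$$\{W\le1\}\quad\vdash_{2j}\quad0\le\kappa_jW^j-\mathbf E[\ell^{2j}]\le\kappa_j\tbinom j2\Delta .$$

*Proof.* All three expressions vanish for $j\le1$, so let $j\ge2$. Both $\kappa_jW^j$ and $\mathbf E[\ell^{2j}]$ are combinations of the squares $\prod_ia_i^{2\beta_i}$ with $\sum_i\beta_i=j$. The respective coefficients are
$$\frac{(2j)!}{\prod_i2^{\beta_i}\beta_i!}\qquad\text{and}\qquad\frac{(2j)!}{\prod_i(2\beta_i)!}.$$
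The first is at least the second, with equality when all $\beta_i\le1$. This proves the lower bound.

It also shows that the difference is coefficientwise at most $\kappa_j$ times the sum of those terms $a_{i_1}^2\cdots a_{i_j}^2$ of $W^j$ in which some index repeats. A union bound over pairs of positions bounds that sum, coefficientwise, by $\binom j2\Delta W^{j-2}$. Finally,
$$\Delta-\Delta W^{j-2}=(1-W)\cdot\Delta\sum_{0\le l<j-2}W^l,$$
and the multiplier of $1-W$ is SOS. □

For a function $g$, let $W[g]$ and $\Delta[g]$ denote $W$ and $\Delta$ at $a_i=\widehat g(\{i\})$.

**Theorem 7.3.** *(SOS proof of the $\frac2\pi$ Theorem.)*
$$\{g(x)^2\le1:\forall x\}\quad\vdash_{4R^2}\quad W[g]\le\tfrac2\pi+\tfrac4R+e^{R^2}\Delta[g].$$

*Proof.* Take $a_i=\widehat g(\{i\})$. In degree 2 we have $W\le\mathbf E[g^2]\le1$, and also $1\pm g=\frac12(1\pm g)^2+\frac12(1-g^2)\ge0$. By Lemma 7.1(1) and Fact 3.4, the polynomials $P(t)\pm t$ are SOS. Hence the identity
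$$P(\ell)-g\ell=\tfrac12(1+g)(P(\ell)-\ell)+\tfrac12(1-g)(P(\ell)+\ell)$$
proves $W=\mathbf E[g\ell]\le\mathbf E[P(\ell)]$ in degree $2m+2=4R^2$.

Let $Q(s)=\sum_jp_j\kappa_js^j$, so that $Q(s)=\mathbf E[P(\sqrt s\,\boldsymbol G)]$ for $s\ge0$. Lemma 7.2 is two-sided, so whatever the signs of the $p_j$ it gives
$$\mathbf E[P(\ell)]\le Q(W)+\Delta\sum_{j=2}^m|p_j|\,\kappa_j\tbinom j2 .$$
By Lemma 7.1(3), the sum is at most
$$\frac12\sum_{j\ge2}\frac{(R^2/2)^j}{(j-2)!}=\frac12\Big(\frac{R^2}2\Big)^2e^{R^2/2}\le\frac12e^{R^2}.$$

By Lemma 7.1(2), the degree-$m$ polynomial $\frac s2+\frac1\pi+\frac2R-Q(s)$ is nonnegative on $[0,1]$. Substitute $s=W$ into its representation from Fact 3.4. Since $W$ is SOS and $W\le1$, this proves $Q(W)\le\frac W2+\frac1\pi+\frac2R$ in degree $2m$. Altogether,
$$W\le\tfrac12W+\tfrac1\pi+\tfrac2R+\tfrac12e^{R^2}\Delta,$$
which rearranges to the claim. □

## 8 The KV Max-Cut instances

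**The instances.** Let $N$ be a power of 2, and fix $\eta\in(0,\frac12]$ and $\rho\in(-1,0)$. View $\{-1,1\}^N$ as a group under coordinatewise multiplication, and let $H$ be the Hadamard code, a subgroup of order $N$. A *noise string* $\nu\in\{-1,1\}^N$ has independent coordinates, each equal to $-1$ with probability $\eta$.

The vertices of the KV Unique-Games instance are the cosets $u$ of $H$, and the labels of $u$ are its $N$ elements. A random constraint at $u$ joins it to $u\nu$ through the bijection $z\mapsto z\nu$.

The KKMO reduction creates a vertex $(u,x)$ for each coset $u$ and each $x\in\{-1,1\}^u$. Write $x^\nu\in\{-1,1\}^{u\nu}$ for the string with $x^\nu_{z\nu}=x_z$. To draw an edge, choose a uniform coset $u$, independent noise strings $\nu,\nu'$, and $\rho$-correlated $x,y\in\{-1,1\}^u$. The edge joins $(u\nu,x^\nu)$ to $(u\nu',y^{\nu'})$.

We have an indeterminate $f_u(x)$ for each vertex, and the axioms are $\mathcal B=\{f_u(x)^2=1:\forall u,x\}$. With $g_u(x)=\mathbf E_\nu[f_{u\nu}(x^\nu)]$, the objective is
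$$\mathrm{cut}(f)=\tfrac12-\tfrac12\mathbf E_u\,\mathbf{Stab}_\rho[g_u].$$
Modulo $\mathcal B$ we have $1-g_u(x)^2=\mathbf E_\nu[(f_{u\nu}(x^\nu)-g_u(x))^2]$. Hence $\mathcal B\vdash_2g_u(x)^2\le1$.

**Theorem 8.1.** *Let $b(\rho)=\frac12-\frac1\pi\rho-(\frac12-\frac1\pi)\rho^3$. For every integer $R\ge2$,*
$$\mathcal B\quad\vdash_{4R^2}\quad\mathrm{cut}(f)\le b(\rho)+\tfrac1R+2e^{R^2}N^{-\eta/2}.$$

We first bound the error term that Theorem 7.3 will produce.

**Lemma 8.2.** $\;\mathcal B\vdash_4\mathbf E_u\,\Delta[g_u]\le8N^{-\eta/2}$.

*Proof.* Each $z\in\{-1,1\}^N$ is a label of exactly one coset $u$. Define two functions on $\{-1,1\}^N$ by
$$\phi(z)=\widehat{f_u}(\{z\}),\qquad\psi(z)=\widehat{g_u}(\{z\}).$$
Then $\mathbf E_u\,\Delta[g_u]=N\,\mathbf E[\psi^4]$. Parseval for $f_u$ and $g_u$ gives, in degree 2,
$$\mathbf E[\phi^2]\le\tfrac1N,\qquad\psi(z)^2\le1 .$$
The definition of $g_u$ gives $\psi(z)=\mathbf E_\nu[\phi(z\nu)]$, that is, $\widehat\psi(S)=(1-2\eta)^{|S|}\widehat\phi(S)$.

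Let $k=\lfloor\frac18\log_2N\rfloor$, and split $\psi=h+r$ with $h=\psi^{\le k}$. In degree 2,
$$\mathbf E[h^2]\le\tfrac1N,\qquad\mathbf E[r^2]\le\tfrac1N(1-2\eta)^{2k+2}\le\tfrac1N\,N^{-\eta/2}.$$
Multiplying the first bound by the SOS polynomial $\mathbf E[h^2]+\frac1N$ gives $\mathbf E[h^2]^2\le N^{-2}$ in degree 4. Next, the identity
$$4h^4+4r^2-\psi^4=(\psi^2-2h^2)^2+2\psi^2(h-r)^2+4r^2(1-\psi^2)$$
proves $\psi^4\le4h^4+4r^2$ in degree 4. Averaging and applying Theorem 4.1,
$$N\,\mathbf E[\psi^4]\le4\cdot\frac{16^k}N+4N^{-\eta/2}\le4N^{-1/2}+4N^{-\eta/2}\le8N^{-\eta/2}.\qquad\square$$

Some descriptions of the instance discard noise strings of atypical weight, an event of probability $\gamma=2^{-\Omega(\eta N)}$. This changes each multiplier $(1-2\eta)^{|S|}$ by at most $2\gamma$, and so adds only $O(\gamma)$ to the bound.

*Proof of Theorem 8.1.* We have $\rho^j\ge\rho^3$ for all $j\ne1$, and $\rho^3<0$. Together with $\mathbf E[g_u^2]\le1$, this gives in degree 2
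$$\mathbf{Stab}_\rho[g_u]\ge\rho\,W[g_u]+\rho^3(1-W[g_u]).$$
Therefore
$$\mathrm{cut}(f)\le\tfrac12-\tfrac12\rho^3+\tfrac12(\rho^3-\rho)\,\mathbf E_uW[g_u].$$
Since $0<\rho^3-\rho<\frac12$, Theorem 7.3 yields
$$\mathcal B\quad\vdash_{4R^2}\quad\mathrm{cut}(f)\le b(\rho)+\tfrac1R+\tfrac14e^{R^2}\,\mathbf E_u\,\Delta[g_u].\tag{1}$$
Now apply Lemma 8.2. □

**Corollary 8.3.** *For $N$ large, SOS of a fixed constant degree certifies the optimum to within a factor $.931$ for every $\rho$. At $\rho_0\approx-.689$ it certifies the upper bound $.779$, which is within a factor $.952$ of the optimum.*

*Proof.* Take every $f_u$ to be the majority function, with ties sent to $+1$. This cut has value $\frac12-\frac12\mathbf{Stab}_\rho[\mathrm{Maj}_N]$, which tends to $\frac{\arccos\rho}\pi$ by Sheppard's formula (see [12]). So the optimum is at least $\frac{\arccos\rho}\pi-o(1)$.

With $R=10^4$, Theorem 8.1 certifies the upper bound $b(\rho)+10^{-4}+o(1)$, and $b(\rho)\ge\frac12$. At $\rho_0$ we have $b(\rho_0)\approx.7788$ and $\frac{\arccos\rho_0}{\pi}\approx.7420$. Over $(-1,0)$, the ratio $\frac{\arccos\rho}{\pi\,b(\rho)}$ has minimum $.9318\ldots$, attained near $\rho=-.89$. This is the same numerical evaluation as in [16]. □

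This proves the second main theorem. With $\delta=1/R$, our degree is $O(1/\delta^2)$, compared with $\widetilde O(1/\delta^2)$ in [16].

**Remark 8.4.** Inequality (1) holds for the KKMO reduction applied to any regular Unique-Games instance, so it also gives a general composition statement. Write
$$(MX)_{u,i}=\mathbf E_{(v,\pi)\sim u}[X_{v,\pi(i)}],\qquad\langle X,X'\rangle=\mathbf E_u\sum_iX_{u,i}X'_{u,i},$$
where $(v,\pi)\sim u$ is a random constraint at $u$. Suppose that the system $\{X_{u,i}\ge0,\ \sum_iX_{u,i}\le1,\ \langle X,MX\rangle\ge\epsilon\}$ has a degree-$d$ refutation.

Put $X_{u,i}=\widehat{f_u}(\{i\})^2$ and, following [16, Lemma 8.7], $Y=\frac12(X+MX)$. Then $\mathcal B$ proves $Y_{u,i}\ge0$ and $\sum_iY_{u,i}\le1$ in degree 2. Cauchy–Schwarz gives $\widehat{g_u}(\{i\})^2\le(MX)_{u,i}$, and both sides are SOS, so
$$\vdash_4\quad\mathbf E_u\,\Delta[g_u]\le\langle MX,MX\rangle\le4\langle Y,MY\rangle .$$
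The last step adds only nonnegative multiples of products of the squares $X_{u,i}$.

By (1), the axiom $\mathrm{cut}(f)\ge b(\rho)+\frac1R+e^{R^2}\epsilon$ now proves $\langle Y,MY\rangle\ge\epsilon$ in degree $4R^2$. Substituting $Y$ into the given refutation refutes this axiom in degree $2d+4R^2$. This is [16, Theorem 8.4], except that $d$ appears there in place of our $2d$. The factor 2 is the cost of substituting quadratic polynomials, a step also taken in [16]. It does not affect either main theorem.
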